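\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\HW}{\mathcal E}
\newcommand{\ee}{\varepsilon}
\newcommand{\SL}{\sum_{\lambda\in\Lambda}}
\newcommand{\htht}{\widehat\theta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hyp}{Assumption}[section]
\numberwithin{equation}{section}

\title{A short convergence proof for stochastic optimal transport\\ in the space of Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the almost sure convergence of the stochastic algorithm of Bercu, Bigot and Thurin for entropic optimal transport, in which a dual potential is represented by its Fourier coefficients. The original analysis uses three derivatives of the objective function and a self-concordance inequality. Our proof never differentiates. It rests on Jensen's inequality, one nonnegative supermartingale and a compactness argument. It also yields a stronger statement: no assumption on the Hessian is needed, the coefficients converge in $\ell_1$, so that the potentials converge uniformly, and a single event of probability one serves for all initial values.
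\end{abstract}

\section{Introduction}

Let $\nu$ be a probability measure on a Borel set $\YY\subset\R^d$, known only through a sample. One way to define its quantiles when $d\geq2$ is to transport a reference measure $\mu$, supported on a set $\XX$, optimally onto $\nu$. This gives the Monge-Kantorovich quantiles of \cite{CGHH}. A smooth version of them comes from entropic optimal transport \cite{Cuturi}, whose semi-dual form \cite{GCPB} reads, for a cost $c$ and a parameter $\ee>0$,
\begin{equation}\label{eq:dual}
\max_{u}\ \int_\XX u\,d\mu-\ee\int_\YY\log\left(\int_\XX\exp\Big(\frac{u(x)-c(x,y)}{\ee}\Big)d\mu(x)\right)d\nu(y)-\ee .
\end{equation}
When $\mu$ is uniform on the unit cube, Bercu, Bigot and Thurin \cite{BBT} expand $u$ in a Fourier series and update its coefficients by one weighted gradient step for each new observation. Their main result \cite[Theorem 3.1]{BBT} states that these coefficients converge almost surely in $\ell_2$ to the optimal ones. It has two hypotheses: the optimal coefficients have a finite weighted norm, and the Hessian of the objective at the optimum is bounded below.

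The purpose of this note is to obtain that theorem by a simpler argument, which uses only the first hypothesis. There are three steps.
\begin{enumerate}
\item[(i)] The increments of the objective are log-Laplace transforms. Jensen's inequality then gives all that we need to know about it.
\item[(ii)] A supermartingale shows that the iterates stay in a compact subset of $\ell_1$. It also shows that they spend a finite time outside any ball around the optimum, time being measured by the step sizes.
\item[(iii)] On this time scale the iterates move at bounded speed, so their late excursions outside the ball cannot go far.
\end{enumerate}

\subsection{Relation to previous works}

\subsubsection{Comparison to the original proof}

The proof in \cite{BBT} computes two Fr\'echet derivatives of the objective on $\ell_1$, and then a third derivative along segments. From these it obtains generalized self-concordance, following \cite{Bach,BB}, and integrates it into a local strong convexity inequality. This is combined with the Hessian hypothesis and the Robbins-Siegmund theorem \cite{RS}. We take from \cite{BBT} the Lyapunov function, its comparison with the $\ell_1$ norm, and the observation that the update consists of Fourier coefficients of a probability density. The differential calculus, the self-concordance and the strong convexity are all dispensed with.

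Our argument also settles two points in \cite[Appendix A.3]{BBT}, which we quote from the arXiv version. First, a nonnegative sequence $(x_n)$ is there claimed to tend to zero because $\sum\gamma_nx_n<\infty$ and $\sum\gamma_n=\infty$. These conditions only give $\liminf x_n=0$, as one sees with $\gamma_n=1/n$ and the indicator of the perfect squares. Step (iii) provides the passage to a true limit. Second, the conditional expectations computed there require the initial value to be independent of the sample, whereas the theorem allows any random element. A short comparison of trajectories covers the dependent case.

\subsubsection{Comparison with existing works on stochastic gradients in Hilbert spaces}

The algorithm is a stochastic gradient method in a weighted Hilbert space. The closest general result is the almost sure weak convergence theorem of Geiersbach and Pflug \cite[Theorem 3.6]{GP}; see also \cite{BRS} for earlier work and \cite{Pischke} for Hadamard spaces. For a fixed initial value, one could check the differentiability hypothesis of \cite{GP} and then conclude by a compact embedding. The work would then lie in the proof of that theorem, which has four parts: the Robbins-Siegmund theorem, a stochastic crossing lemma based on a sequence of stopping times, a localization that yields convergence of the objective values, and the identification of weak limits. We keep only the first part, in the form of a plain supermartingale. The other three are replaced by one pathwise paragraph, applied directly to the distance to the optimum.

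The ideas that we combine are classical. The supermartingale is that of \cite{RS}. The use of small increments to turn a lower limit into a limit is found in Alber, Iusem and Solodov \cite[Proposition 2]{AIS} and in Bertsekas and Tsitsiklis \cite{BT}. Countable dense sets are used to control null sets in \cite{CP}, there for target points rather than initial values. Apart from textbook analysis, the only result that we invoke is Doob's theorem: \emph{a nonnegative supermartingale converges almost surely to a finite limit} \cite[Chapter 11]{Williams}.

\subsection{Organization of the paper}

Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:main} states the convergence theorem. The one proposition that we need on the objective function is stated in Section~\ref{sec:prop}. Section~\ref{sec:ccl} contains closing remarks, and the proofs are in Appendix~\ref{app}.

\section{The stochastic algorithm in the space of Fourier coefficients}\label{sec:algo}

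\subsection{The minimisation problem}

We fix $\ee>0$ and take for $\mu$ the uniform distribution on $\XX=[0,1]^d$. The cost $c:\XX\times\YY\to[0,\infty)$ is any measurable function in $L^1(\mu\otimes\nu)$. This includes the quadratic cost $\frac12\|x-y\|^2$ when $\nu$ has a finite second moment, as well as the quadratic cost on the torus.

Let $\Lambda=\ZZ^d\setminus\{0\}$ and $\phi_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. We write $\ell_p$ for the real Banach space of complex families $(\theta_\lambda)_{\lambda\in\Lambda}$ with finite $p$-norm such that $\theta_{-\lambda}=\overline{\theta_\lambda}$. By this symmetry, the pairing $\langle v,\theta\rangle=\SL\overline{v_\lambda}\theta_\lambda$ of $v\in\ell_\infty$ and $\theta\in\ell_1$ is real. For $\theta\in\ell_1$, the potential $u_\theta=\SL\theta_\lambda\phi_\lambda$ is real and continuous, has mean zero, and satisfies
\begin{equation}\label{eq:norms}
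\|\theta\|_{\ell_2}=\|u_\theta\|_{L^2(\mu)}\leq\sup_{x\in\XX}|u_\theta(x)|\leq\|\theta\|_{\ell_1}.
\end{equation}
For such potentials, \eqref{eq:dual} becomes the minimisation over $\ell_1$ of
\begin{equation}\label{eq:H}
H_\ee(\theta)=\int_\YY h_\ee(\theta,y)\,d\nu(y),
\qquad
h_\ee(\theta,y)=\ee\log\left(\int_\XX e^{(u_\theta(x)-c(x,y))/\ee}\,d\mu(x)\right)+\ee .
\end{equation}
The function $H_\ee$ is finite, since $h_\ee(\theta,y)-\ee$ is at most $\|\theta\|_{\ell_1}$ and, by Jensen's inequality, at least $-\int c(x,y)\,d\mu(x)$.

\subsection{The recursion}

For $\theta\in\ell_1$ and $y\in\YY$, define a positive probability density and its Fourier coefficients by
\begin{equation}\label{eq:FG}
F_{\theta,y}(x)=\frac{e^{(u_\theta(x)-c(x,y))/\ee}}{\int_\XX e^{(u_\theta(z)-c(z,y))/\ee}\,d\mu(z)},
\qquad
G_\lambda(\theta,y)=\int_\XX\overline{\phi_\lambda}\,F_{\theta,y}\,d\mu .
\end{equation}
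Thus $G(\theta,y)\in\ell_\infty$ and $\|G(\theta,y)\|_{\ell_\infty}\leq1$. This is the family denoted by $D_\theta h_\ee(\theta,y)$ in \cite{BBT}.

Let $(w_\lambda)$ be positive weights with $s=\SL w_\lambda<\infty$, and let $W:\ell_\infty\to\ell_1$ be the multiplication by these weights. As is implicit in \cite{BBT}, we have $w_{-\lambda}=w_\lambda$, so that $W$ preserves the symmetry. Let $(\gamma_n)_{n\geq0}$ be deterministic nonnegative steps with
\begin{equation}\label{eq:steps}
\sum_{n\geq0}\gamma_n=\infty\qquad\text{and}\qquad\sum_{n\geq0}\gamma_n^2<\infty .
\end{equation}
The steps $\gamma_n=\gamma n^{-\alpha}$ of \cite{BBT}, with $\gamma>0$ and $1/2<\alpha\leq1$, qualify for any choice of $\gamma_0$. Given independent observations $Y_1,Y_2,\ldots$ with law $\nu$, the algorithm is
\begin{equation}\label{eq:algo}
\htht_{n+1}=\htht_n-\gamma_nWG(\htht_n,Y_{n+1}),\qquad n\geq0 .
\end{equation}

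\subsection{The weighted norm}

Let $\HW$ be the separable Hilbert space of all $\theta\in\ell_2$ for which $\|\theta\|_{W^{-1}}^2=\SL w_\lambda^{-1}|\theta_\lambda|^2$ is finite. For $\theta\in\HW$ and $A\subset\Lambda$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:tail}
\sum_{\lambda\in A}|\theta_\lambda|\leq\Big(\sum_{\lambda\in A}w_\lambda\Big)^{1/2}\|\theta\|_{W^{-1}} .
\end{equation}
A bounded subset of $\HW$ is therefore bounded in $\ell_1$ and has uniformly small tails. Hence it is \emph{relatively compact in $\ell_1$}.

For $v\in\ell_\infty$, we have $\|Wv\|_{\ell_1}\leq s\|v\|_{\ell_\infty}$ and $\|Wv\|^2_{W^{-1}}\leq s\|v\|^2_{\ell_\infty}$. So the iterates remain in $\HW$ if they start there, and
\begin{equation}\label{eq:speed}
\|\htht_{n+1}-\htht_n\|_{\ell_1}\leq s\gamma_n,
\qquad
\|\htht_{n+1}-\htht_n\|_{W^{-1}}\leq\sqrt s\,\gamma_n .
\end{equation}
Finally, expanding the square, we get for $\theta\in\HW$, $v\in\ell_\infty$ and $\gamma\geq0$,
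\begin{equation}\label{eq:square}
\|\theta-\gamma Wv\|^2_{W^{-1}}\leq\|\theta\|^2_{W^{-1}}-2\gamma\langle v,\theta\rangle+s\gamma^2\|v\|^2_{\ell_\infty}.
\end{equation}

\section{Main results}\label{sec:main}

Our only hypothesis is \cite[Assumption 3.1]{BBT}. We write out the existence of a minimiser, which is part of the setting of that paper.

\begin{hyp}\label{hyp}
The function $H_\ee$ has a minimiser $\theta^\ee$ on $\ell_1$, and $\|\theta^\ee\|_{W^{-1}}<\infty$.
\end{hyp}

This minimiser is unique by Proposition~\ref{prop} below. We denote by $u_\ee$ and $\widehat u^{\,n}_\ee$ the potentials with coefficients $\theta^\ee$ and $\htht_n$.

\begin{thm}\label{thm}
Under Assumption~\ref{hyp}, there is an event of probability one on which, for every initial value $\htht_0\in\HW$, the sequence \eqref{eq:algo} satisfies
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\|\htht_n-\theta^\ee\|_{\ell_1}=0 .
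\end{equation}
In particular, if $\htht_0$ is any random element with $\|\htht_0\|_{W^{-1}}<\infty$, then $\widehat u^{\,n}_\ee$ converges almost surely to $u_\ee$ uniformly on $\XX$, and
\begin{equation}\label{eq:l2}
\lim_{n\to\infty}\|\htht_n-\theta^\ee\|^2_{\ell_2}
=\lim_{n\to\infty}\int_\XX|\widehat u^{\,n}_\ee-u_\ee|^2\,d\mu=0\qquad\text{a.s.}
\end{equation}
\end{thm}

Statement \eqref{eq:l2} is the full conclusion of \cite[Theorem 3.1]{BBT}. It is obtained here without the Hessian bound of \cite[Assumption 3.2]{BBT}. The initial value needs no moment and may depend on the whole sample.

\section{Properties of the objective function $H_\ee$}\label{sec:prop}

The following inequality takes the place of Propositions 4.1 to 4.4 of \cite{BBT}.

\begin{prop}\label{prop}
For all $\theta,\tau\in\ell_1$ and $y\in\YY$,
\begin{equation}\label{eq:jensen}
h_\ee(\tau,y)-h_\ee(\theta,y)\geq\langle G(\theta,y),\tau-\theta\rangle,
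\end{equation}
with strict inequality if $\tau\neq\theta$. Consequently, $h_\ee(\cdot,y)$ and $H_\ee$ are $1$-Lipschitz on $\ell_1$, and $H_\ee$ has at most one minimiser.
\end{prop}

Inequality \eqref{eq:jensen} says that $G(\theta,y)$ is a subgradient. It follows that the Fr\'echet derivative of $h_\ee(\cdot,y)$ can only be $G(\cdot,y)$. So \eqref{eq:algo} is the algorithm of \cite{BBT} whether the latter is defined by the derivative or by the formula \eqref{eq:FG}.

\section{Conclusion and perspectives}\label{sec:ccl}

The summability of the weights is imposed in \cite{BBT} to make the recursion well defined in $\ell_1$. We have seen that it also bounds the speed of the iterates and, through the Lyapunov function, confines them to a compact set. On a compact set, uniqueness of the minimiser does the work of strong convexity, which is why no second order information is required.

The argument has two limitations. Since it relies on compactness, it gives no rate of convergence. It also retains Assumption~\ref{hyp}, which forces the optimal potential to be periodic. It would be useful to have an equally short proof of convergence in $L^2(\mu)$ for potentials that are not periodic.

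\appendix
\section{Proofs of the main results}\label{app}

\subsection{Proof of Proposition~\ref{prop}}

Let $f=u_\tau-u_\theta$. By \eqref{eq:H}, \eqref{eq:FG} and Jensen's inequality for the probability measure $F_{\theta,y}\,d\mu$,
\[
h_\ee(\tau,y)-h_\ee(\theta,y)
=\ee\log\int_\XX e^{f/\ee}F_{\theta,y}\,d\mu
\ \geq\ \int_\XX f\,F_{\theta,y}\,d\mu
=\langle G(\theta,y),\tau-\theta\rangle .
\]
As $F_{\theta,y}>0$, equality requires $f$ to be constant $\mu$-almost everywhere. Since $f$ has mean zero, this means $\tau=\theta$.

The right-hand side is at least $-\|\tau-\theta\|_{\ell_1}$. Exchanging $\theta$ and $\tau$ gives the Lipschitz bound for $h_\ee(\cdot,y)$, and hence for $H_\ee$. Finally, let $\theta\neq\tau$ have midpoint $\sigma$. Adding the strict inequalities \eqref{eq:jensen} from $\sigma$ to $\theta$ and from $\sigma$ to $\tau$ gives $h_\ee(\theta,y)+h_\ee(\tau,y)>2h_\ee(\sigma,y)$ for every $y$. Thus $H_\ee(\theta)+H_\ee(\tau)>2H_\ee(\sigma)$, and $\theta$ and $\tau$ cannot both be minimisers. \qed

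\subsection{Proof of Theorem~\ref{thm} for a fixed initial value}\label{sec:fixed}

Let $\htht_0\in\HW$ be deterministic. Put $\mathcal F_n=\sigma(Y_1,\ldots,Y_n)$ and
\[
V_n=\|\htht_n-\theta^\ee\|^2_{W^{-1}},\qquad\Delta_n=H_\ee(\htht_n)-H_\ee(\theta^\ee)\geq0 .
\]
From \eqref{eq:square} and \eqref{eq:jensen},
\[
V_{n+1}\leq V_n-2\gamma_n\big(h_\ee(\htht_n,Y_{n+1})-h_\ee(\theta^\ee,Y_{n+1})\big)+s\gamma_n^2 .
\]
For each $n$, the random variables $V_n$ and $h_\ee(\htht_n,Y_{n+1})-h_\ee(\theta^\ee,Y_{n+1})$ are bounded, by \eqref{eq:speed} and the Lipschitz property. Since $\htht_n$ is $\mathcal F_n$-measurable and $Y_{n+1}$ is independent of $\mathcal F_n$, we obtain $\EE[V_{n+1}\,|\,\mathcal F_n]\leq V_n-2\gamma_n\Delta_n+s\gamma_n^2$. In other words,
\[
M_n=V_n+2\sum_{k<n}\gamma_k\Delta_k+s\sum_{k\geq n}\gamma_k^2
\]
is a nonnegative supermartingale. By Doob's theorem it is almost surely bounded, so that
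\begin{equation}\label{eq:two}
\sup_{n\geq0}V_n<\infty\qquad\text{and}\qquad\sum_{k\geq0}\gamma_k\Delta_k<\infty\qquad\text{a.s.}
\end{equation}

Fix an outcome for which \eqref{eq:two} holds. Let $\eta>0$ and
\[
I=\big\{k\geq0\ :\ \|\htht_k-\theta^\ee\|_{\ell_1}\geq\eta\big\}.
\]
The set $\{\htht_k:k\in I\}$ is bounded in $\HW$. By \eqref{eq:tail}, its closure in $\ell_1$ is compact, and this closure does not contain $\theta^\ee$. By Proposition~\ref{prop}, the function $H_\ee-H_\ee(\theta^\ee)$ is continuous and positive on it. Hence there is $b>0$ such that $\Delta_k\geq b$ for all $k\in I$, and \eqref{eq:two} gives
\[
\sum_{k\in I}\gamma_k<\infty .
\]
Since the full series $\sum\gamma_k$ diverges, for each $n$ there is a first index $p\geq n$ that is not in $I$. The indices $k$ with $n\leq k<p$ all belong to $I$, so by \eqref{eq:speed},
\[
\|\htht_n-\theta^\ee\|_{\ell_1}
\leq\|\htht_p-\theta^\ee\|_{\ell_1}+s\sum_{n\leq k<p}\gamma_k
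\leq\eta+s\sum_{k\in I,\ k\geq n}\gamma_k .
\]
The last sum tends to zero as $n\to\infty$, and $\eta$ is arbitrary. This proves \eqref{eq:main} almost surely. \qed

\subsection{Proof of Theorem~\ref{thm} for all initial values}

For an initial value independent of the sample, conditioning on it would finish the proof. The general case is obtained as follows.

Let $D$ be a countable dense subset of $\HW$. For $m\geq0$ and $q\in D$, let $(\theta^{m,q}_n)_{n\geq m}$ follow the recursion \eqref{eq:algo}, with the same steps and observations, from $\theta^{m,q}_m=q$. Section~\ref{sec:fixed} applies to each of these countably many sequences after a shift of time. So there is an event of probability one on which all of them converge to $\theta^\ee$ in $\ell_1$. Fix an outcome in this event, and any $\htht_0\in\HW$.

Adding \eqref{eq:jensen} to the same inequality with $\theta$ and $\tau$ exchanged gives $\langle G(\theta,y)-G(\tau,y),\theta-\tau\rangle\geq0$. Moreover $\|G(\theta,y)-G(\tau,y)\|_{\ell_\infty}\leq2$. Hence \eqref{eq:square} yields, for $n\geq m$,
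\[
\|\htht_{n+1}-\theta^{m,q}_{n+1}\|^2_{W^{-1}}\leq\|\htht_n-\theta^{m,q}_n\|^2_{W^{-1}}+4s\gamma_n^2 .
\]
Summing these inequalities and using \eqref{eq:tail} with $A=\Lambda$, we find
\[
\limsup_{n\to\infty}\|\htht_n-\theta^\ee\|^2_{\ell_1}
=\limsup_{n\to\infty}\|\htht_n-\theta^{m,q}_n\|^2_{\ell_1}
\leq s\,\|\htht_m-q\|^2_{W^{-1}}+4s^2\sum_{k\geq m}\gamma_k^2 .
\]
Taking the infimum over $q\in D$ and then letting $m\to\infty$ proves \eqref{eq:main}. The remaining assertions of the theorem follow from \eqref{eq:norms}. \qed

\end{document}
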